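\documentclass[12pt]{article}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[svgnames]{xcolor}
\usepackage{tikz}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,linkcolor=DarkBlue,citecolor=black,urlcolor=DarkBlue]{hyperref}
\renewcommand{\baselinestretch}{1.1}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cay}{Cay}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\title{\bf\Large A short proof that variable edge lengths\\ cannot remove multiplicative distortion}
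\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Davies, Hatzel and Hickingbotham showed that a quasi-isometry between graphs cannot always be made purely additive by changing the edge lengths of the target graph. Their proof uses graphs of large girth and large chromatic number, and a theorem on oriented paths in such graphs. We give a short, self-contained proof that needs neither. The counterexample is a pair of $4$-regular Cayley graphs of one finite group, and the proof estimates one average in two ways.
\end{abstract}

\section{Introduction}

Quasi-isometries compare metric spaces while allowing distances to change by a bounded factor and a bounded additive term. Precisely, a map $\phi$ from a metric space $(X,d_X)$ to a metric space $(Y,d_Y)$ is an \defn{$(L,C)$-quasi-isometry} if
\[
L^{-1}d_X(x,x')-C\leq d_Y(\phi(x),\phi(x'))\leq L\,d_X(x,x')+C
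\]
for all $x,x'\in X$, and each point of $Y$ is within distance $C$ of $\phi(X)$. When there is such a map, $X$ is \defn{$(L,C)$-quasi-isometric} to $Y$. Our spaces are graphs and weighted graphs. A \defn{weighting} of a graph $H$ is a function $w\colon E(H)\to[0,\infty)$, and distance in the \defn{weighted graph} $(H,w)$ is the least total weight of a path.

A recurring question in coarse graph theory is when one can achieve $L=1$ by adjusting the target graph. Chepoi, Dragan, Newman, Rabinovich and Vax\`es~\cite{CDNRV} and Kerr~\cite{Kerr} showed that this is possible within the class of trees, and Papasoglu and Swenson~\cite{PS} recently did so for cacti. For targets of bounded pathwidth, Nguyen, Scott and Seymour proved that it is enough to change the edge lengths.

\begin{thm}[\cite{NSS2}]\label{thm:pathwidth}
Given $L,C,k\in\NN$, there is $C'\in\NN$ with the following property. Every $(L,C)$-quasi-isometry from a graph $G$ to a graph $H$ of pathwidth at most $k$ is a $(1,C')$-quasi-isometry from $G$ to $(H,w)$ for some integer weighting $w$.
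\end{thm}

They conjectured in~\cite{NSS1} that the bound on pathwidth is unnecessary. Davies, Hatzel and Hickingbotham refuted this.

\begin{thm}[{\cite[Theorem~4]{DHH}}]\label{thm:DHH}
For each $C\in\NN$, some $(2,1)$-quasi-isometry $\phi$ from a graph $G$ to a graph $H$ fails to be a $(1,C)$-quasi-isometry from $G$ to $(H,w)$, however the positive weighting $w$ is chosen.
\end{thm}

Their proof, the only earlier one that we know of, starts from Erd\H{o}s's graphs of large girth and large chromatic number~\cite{Erdos}. It divides the edges into light and heavy ones, passes to a class of large chromatic number, and applies a theorem of Burr~\cite{Burr} to find a directed or an alternating path, with one case for each class.

We give a simpler proof, which yields the following slightly stronger statement.

\begin{thm}\label{thm:main}
For each $C\in\NN$, there are finite connected $4$-regular graphs $G$ and $H$ on the same vertex set such that the identity map is a $(2,0)$-quasi-isometry from $G$ to $H$, but is not a $(1,C)$-quasi-isometry from $G$ to $(H,w)$ for any weighting $w$.
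\end{thm}

We take $H$ and $G$ to be Cayley graphs of the same finite group, with generators $a,b$ and $a,ab$ respectively, both of large girth. In $G$, multiplying by $b$ takes two steps, whereas multiplying by $ab$ takes only one (see Figure~\ref{fig:paths}). A suitable weighting of $H$ would therefore give the $b$-edges average weight nearly $2$, while giving an $a$-edge and a $b$-edge together average weight only about $1$. This is absurd.

Two ideas come from~\cite{DHH}: comparing two kinds of path in $H$ that $G$ measures differently, and using large girth to identify the shortest paths of $(H,w)$. The new steps are the change of generators and the averaging, which replace the theorems of Erd\H{o}s and Burr and the case distinction. Obtaining large girth from finite quotients of free groups is classical; see Margulis~\cite{Margulis} and Biggs~\cite{Biggs}.

\subsection{Preliminaries}

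A \defn{geodesic} in $(H,w)$ is a path of least weight between its ends. The \defn{girth} of a graph is the least length of a cycle in it. In a graph of girth greater than $2r+1$, every ball of radius $r$ induces a tree, since an edge outside a breadth-first search tree of the ball would close a cycle of length at most $2r+1$.

For a group $\Gamma$ generated by $s$ and $t$, the \defn{Cayley graph} $\Cay(\Gamma;s,t)$ has vertex set $\Gamma$, and has an \defn{$s$-edge} $\{x,xs\}$ and a \defn{$t$-edge} $\{x,xt\}$ for each $x\in\Gamma$. A word in $s^{\pm1},t^{\pm1}$ traces a walk from any starting vertex. The word is \defn{reduced} if no letter is next to its inverse. If $g\geq2$ and no non-empty reduced word of length at most $g$ equals $1$ in $\Gamma$, then the Cayley graph is $4$-regular with girth greater than $g$, and reduced words of length at most $g$ trace paths.

\section{Proof}\label{sec:proof}

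Let $F$ be the free group on $a$ and $b$. We use the classical fact that $F$ is residually finite, and include the standard argument, which is usually attributed to Schreier~\cite{Schreier}.

\begin{lem}\label{lem:quotient}
For every finite set $S\subseteq F\setminus\{1\}$, there is a finite quotient of $F$ in which no element of $S$ is trivial.
\end{lem}

\begin{proof}
Let $B$ be the set of reduced words of length at most $r$, where $r$ is so large that $S\subseteq B$. For $t\in\{a,b\}$, extend the partial injection $u\mapsto ut$, defined when $u,ut\in B$, to a permutation $\pi(t)$ of the finite set $B$. Composing permutations from left to right, we obtain a homomorphism $\pi\colon F\to\operatorname{Sym}(B)$. All prefixes of a word $s\in S$ lie in $B$, so $\pi(s)$ sends $1$ to $s\neq1$. Thus $\pi(F)$ is the required quotient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=2C+1$ and $c=ab$. Since $b=a^{-1}c$, the pair $a,c$ is also a free basis of $F$. By Lemma~\ref{lem:quotient}, $F$ has a finite quotient $\Gamma$ in which no non-empty reduced word of length at most $8n$, either in $a,b$ or in $a,c$, is trivial. Then
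\[
H=\Cay(\Gamma;a,b)\qquad\text{and}\qquad G=\Cay(\Gamma;a,c)
\]
are connected and $4$-regular, with girth greater than $8n$. Vertices adjacent in one graph are at distance at most $2$ in the other, so the identity is a $(2,0)$-quasi-isometry.

\begin{figure}[t]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.4pt},font=\small]
\node[v,label=below:{$x$}] (p0) at (0,0) {};
\node[v] (p1) at (1.3,1.2) {};
\node[v,label=below:{$xb$}] (p2) at (2.6,0) {};
\node[v] (p3) at (3.9,1.2) {};
\node[v,label=below:{$xb^2$}] (p4) at (5.2,0) {};
\draw[very thick] (p0) -- node[above] {$b$} (p2) -- node[above] {$b$} (p4);
\draw[dashed] (p0) -- node[above left] {$a^{-1}$} (p1) -- node[above right] {$c$} (p2)
 -- node[above left] {$a^{-1}$} (p3) -- node[above right] {$c$} (p4);
\node[v,label=below:{$x$}] (q0) at (7.4,0) {};
\node[v] (q1) at (8.7,1.2) {};
\node[v,label=below:{$xc$}] (q2) at (10,0) {};
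\node[v] (q3) at (11.3,1.2) {};
\node[v,label=below:{$xc^2$}] (q4) at (12.6,0) {};
\draw[very thick] (q0) -- node[above left] {$a$} (q1) -- node[above right] {$b$} (q2)
 -- node[above left] {$a$} (q3) -- node[above right] {$b$} (q4);
\draw[dashed] (q0) -- node[above] {$c$} (q2) -- node[above] {$c$} (q4);
\end{tikzpicture}
\caption{Two paths of $H$ (solid) with the same number of $b$-edges. The corresponding paths of $G$ (dashed) differ in length by a factor of $2$.}
\label{fig:paths}
\end{figure}

Suppose that $w$ is a weighting of $H$ with
\begin{equation}\label{eq:additive}
|\dist_{(H,w)}(x,y)-\dist_G(x,y)|\leq C\qquad\text{for all }x,y\in\Gamma.
\end{equation}
Let $f(x)$ be the weight of the $b$-edge $\{x,xb\}$, and let $\beta$ be the average of $f$ over $\Gamma$. For any fixed $u\in\Gamma$, the average of $f(xu)$ over $x\in\Gamma$ is also $\beta$.

\begin{claim}\label{claim:lower}
$n\beta\geq 2n-C$.
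\end{claim}

\begin{claimproof}
Let $x\in\Gamma$. The word $(a^{-1}c)^n$ traces a path of length $2n$ in $G$ from $x$ to $xb^n$, and by the girth of $G$ there is no shorter one. So \eqref{eq:additive} gives
\[
\sum_{i=0}^{n-1}f(xb^i)\geq\dist_{(H,w)}(x,xb^n)\geq 2n-C.
\]
Now average over $x$.
\end{claimproof}

\begin{claim}\label{claim:upper}
$n\beta\leq n+C$.
\end{claim}

\begin{claimproof}
Let $x\in\Gamma$, and let $P$ be a geodesic in $(H,w)$ from $x$ to $xc^n$. As $\dist_G(x,xc^n)\leq n$, the weight of $P$ is at most $n+C$ by \eqref{eq:additive}. Using \eqref{eq:additive} again, every vertex $z$ of $P$ satisfies
\[
\dist_H(x,z)\leq 2\dist_G(x,z)\leq 2(n+2C)<4n.
\]
By the girth of $H$, the vertices at distance less than $4n$ from $x$ induce a tree. This tree contains both $P$ and the path from $x$ to $xc^n$ traced by $(ab)^n$, so these paths are equal. Counting only the weight of the $b$-edges of $P$, we get
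\[
\sum_{i=0}^{n-1}f(xc^ia)\leq n+C.
\]
Now average over $x$.
\end{claimproof}

The two claims give $n\leq 2C$, a contradiction.
\end{proof}

\section{Conclusion}

Davies, Hatzel and Hickingbotham also sketch two strengthenings of Theorem~\ref{thm:DHH}: the factor $2$ can be lowered to $1+\epsilon$, and all maps can be excluded rather than just $\phi$. Neither is needed above, but averaging gives both. As in~\cite{DHH}, we subdivide edges.

\begin{thm}[{\cite[Corollaries~6 and~7]{DHH}}]\label{thm:strong}
For all $C\in\NN$ and $\epsilon>0$, there are graphs $G'$ and $H'$ such that $G'$ is $(1+\epsilon,1)$-quasi-isometric to $H'$, but is not $(1,C)$-quasi-isometric to $(H',w)$ for any weighting $w$.
\end{thm}

\begin{proof}
Assume that $C\geq1$. Let $D=7C$ and $n=3D+1$, and fix an integer $k>\max\{3D+4,\,1+1/\epsilon\}$. Take $H=\Cay(\Gamma;a,b)$ as in Section~\ref{sec:proof}, with girth greater than $8n$. Form $H'$ by replacing each edge of $H$ with a path of length $k$. Form $G'$ from $H'$ by adding, for each $x\in\Gamma$, a \defn{chord} between the neighbours of $x$ in the directions of $xa^{-1}$ and $xb$. Each chord bypasses two edges. Distinct chords are at least $k-2$ apart, so a path of length $\ell$ uses at most $\ell/(k-1)+1$ of them. Hence
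\[
\dist_{G'}\leq\dist_{H'}\leq\min\bigl\{2\dist_{G'},\ \tfrac{k}{k-1}\dist_{G'}+1\bigr\}.
\]
So the identity is a $(1+\epsilon,1)$-quasi-isometry, and $(k-1)\dist_H-1\leq\dist_{G'}\leq k\dist_H$ on $\Gamma$. Suppose that $\psi$ is a $(1,C)$-quasi-isometry from $G'$ to $(H',w)$.

We first show that, for each $x\in\Gamma$, some $\sigma(x)\in\Gamma$ is within distance $3C$ of $\psi(x)$ in $(H',w)$. We may assume that $\psi(x)\notin\Gamma$, so that it has degree $2$. Take geodesics from $\psi(x)$ to the images of three neighbours of $x$ in $H$. Their weights lie between $k-2-C$ and $k+C$, and their far ends are pairwise at least $2k-3-C$ apart. Two of them start with the same edge, and their maximal common initial segment has weight at most $(3C+3)/2\leq3C$. Both continue beyond this segment, so it ends at a vertex of degree at least $3$, which we take as $\sigma(x)$.

It follows that $|\dist_{(H',w)}(\sigma(x),\sigma(y))-\dist_{G'}(x,y)|\leq D$ for all $x,y\in\Gamma$. Thus $\sigma$ is a permutation of $\Gamma$, and distinct vertices of $\Gamma$ are at least $k-2-D$ apart in $(H',w)$. If $x$ and $y$ are adjacent in $H$, then a geodesic from $\sigma(x)$ to $\sigma(y)$ has weight at most $k+D<2(k-2-D)$, so it has no internal vertex in $\Gamma$. Therefore $\sigma$ is an automorphism of $H$. Let $w'(\{x,y\})$ be the total weight of the path that replaced the edge $\{\sigma(x),\sigma(y)\}$. Then $w'$ is a weighting of $H$ with
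\[
|\dist_{(H,w')}(x,y)-\dist_{G'}(x,y)|\leq D\qquad\text{for all }x,y\in\Gamma.
\]

Let $\alpha$ and $\beta$ be the average weights of the $a$-edges and the $b$-edges under $w'$. Expanding the chords of a shortest path in $G'$ from $x$ to $xa^n$ gives a walk in $H'$ of length at most $2kn$. By the girth of $H'$, this walk uses all $kn$ edges of the subdivided path traced by $a^n$. A chord bypasses at most one of these edges, so $\dist_{G'}(x,xa^n)\geq kn$. The same holds for $b$, and averaging gives $n\alpha\geq kn-D$ and $n\beta\geq kn-D$.

On the other hand, $\dist_{G'}(x,xc^n)\leq(2k-1)n$. So every vertex $z$ on a geodesic of $(H,w')$ from $x$ to $xc^n$ satisfies
\[
k\dist_H(x,z)\leq2\dist_{G'}(x,z)\leq2\bigl((2k-1)n+2D\bigr)<4kn.
\]
As in Claim~\ref{claim:upper}, this geodesic is traced by $(ab)^n$, and averaging gives $n(\alpha+\beta)\leq(2k-1)n+D$. The three inequalities imply $n\leq3D$, a contradiction.
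\end{proof}

These examples do not settle the following conjecture, in which the target graph may be replaced by any other member of its class.

\begin{conj}[\cite{NSS2}]
Suppose that a class $\mathcal G$ of connected graphs is closed under edge contraction and subdivision. Then, given $L$ and $C$, there is $C'$ such that every graph $(L,C)$-quasi-isometric to a member of $\mathcal G$ is $(1,C')$-quasi-isometric to a member of $\mathcal G$.
\end{conj}

Nguyen, Scott and Seymour~\cite{NSS2} also raise the possibility that Theorem~\ref{thm:pathwidth} extends to planar graphs or to graphs of bounded treewidth. Our method says nothing about these cases, since $4$-regular graphs of large girth contain large complete minors.

{\small
\begin{thebibliography}{99}

\bibitem{Biggs}
\textsc{Norman L. Biggs}.
Girth and residual finiteness.
\emph{Combinatorica}, 8:307--312, 1988.

\bibitem{Burr}
\textsc{Stefan A. Burr}.
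Subtrees of directed graphs and hypergraphs.
\emph{Congressus Numerantium}, 28:227--239, 1980.

\bibitem{CDNRV}
\textsc{Victor Chepoi, Feodor F. Dragan, Ilan Newman, Yuri Rabinovich, and Yann Vax\`es}.
Constant approximation algorithms for embedding graph metrics into trees and outerplanar graphs.
\emph{Discrete Comput. Geom.}, 47:187--214, 2012.

\bibitem{DHH}
\textsc{James Davies, Meike Hatzel, and Robert Hickingbotham}.
Quasi-isometries between graphs with variable edge lengths.
2025, arXiv:2503.07448.

\bibitem{Erdos}
\textsc{Paul Erd\H{o}s}.
Graph theory and probability.
\emph{Canad. J. Math.}, 11:34--38, 1959.

\bibitem{Kerr}
\textsc{Alice Kerr}.
Tree approximation in quasi-trees.
\emph{Groups Geom. Dyn.}, 17:1193--1233, 2023.

\bibitem{Margulis}
\textsc{Grigory A. Margulis}.
Explicit constructions of graphs without short cycles and low density codes.
\emph{Combinatorica}, 2:71--78, 1982.

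\bibitem{NSS1}
\textsc{Tung Nguyen, Alex Scott, and Paul Seymour}.
Coarse tree-width.
2025, arXiv:2501.09839 (early version, as cited in~\cite{DHH}).

\bibitem{NSS2}
\textsc{Tung Nguyen, Alex Scott, and Paul Seymour}.
Asymptotic structure. II. Path-width and additive quasi-isometry.
2025, arXiv:2509.09031.

\bibitem{PS}
\textsc{Panos Papasoglu and Eric Swenson}.
Additive quasi-isometries and cacti.
2026, arXiv:2609.15917.

\bibitem{Schreier}
\textsc{Otto Schreier}.
Die Untergruppen der freien Gruppen.
\emph{Abh. Math. Sem. Univ. Hamburg}, 5:161--183, 1927.

\end{thebibliography}
}

\end{document}
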